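# Maximal interspecies entanglement of a binary bosonic mixture in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly two bosonic species can be entangled in the ground state of the two-component, two-site Bose–Hubbard model. Each species has $N$ atoms, hopping $J$ and intraspecies repulsion $\Lambda=NU/J$. We prove that the von Neumann entropy, maximized over the interspecies interaction, equals $\ln d$ up to a universal additive constant. Here $d=N^{1/6}(1+\Lambda)^{1/4}$ for $\Lambda\le N^2$, $d=\Lambda^{1/3}$ for $N^2\le\Lambda\le N^3$, and $d=N$ for $\Lambda\ge N^3$. We locate a curve on which this value is attained. On the hyperbola $U_{AB}^2=U^2+8J^2$ we also give an explicit finite-$N$ bound on the distance between the ground state and a maximally entangled state. No semiclassical approximation or scaling hypothesis is used.

## I. Introduction

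A binary condensate in a double well can hold entanglement between its two species. Mujal, Juliá-Díaz and Polls [1] mapped this entanglement by diagonalization with up to 20 atoms per species. Besides catlike states, with entropy close to $\ln2$, they found a narrow ridge of states that are broad in Fock space and have larger entropy. This raises three questions: how high is the ridge, where does it run, and what is needed to reach the largest possible entropy, $\ln(N+1)$?

Later work on this model used Bogoliubov, continuous-variable and coherent-state approximations together with numerics [2–4]. It places the transition at $|U_{AB}|=U+2J/N$ and confirms the entropy peak. For related collective models, Gaussian theory and a scaling hypothesis predict a critical entropy $\frac16\ln N$ at fixed coupling [5]. The rigorous logarithmic bounds of Ref. [6] assume a gap and Kac-normalized couplings, so they do not describe the ridge. At strong interaction, second-order perturbation theory gives correlated tunneling and effective spin models [7,8]. Maximally entangled singlets are known in such limiting models [5,9].

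In this article we prove matching upper and lower bounds on the height of the ridge, uniformly in the particle number and the repulsion. At fixed $\Lambda$ they establish the predicted exponent $1/6$ for this model. They also cover the range $\Lambda\gtrsim N^2$, where the Gaussian picture fails. To our knowledge the law $\frac13\ln\Lambda$ in this range and the sharp threshold $\Lambda\sim N^3$ are new.

Section II describes the model. Section III derives estimates for the energy, the imbalances and the entropy. Section IV contains the main theorem, and Sect. V treats the maximally entangled state. Section VI gives the conclusions.

## II. Description of the model

We take the symmetric mixture of Ref. [1], without bias:
$$
\hat H=-J(a_L^\dagger a_R+b_L^\dagger b_R+{\rm h.c.})+\sum_{i=L,R}\Big[\frac U2\sum_{X=A,B}n_i^X(n_i^X-1)+U_{AB}\,n_i^An_i^B\Big].
$$
Here $J>0$, $N_A=N_B=N$, $\Lambda=NU/J$ and $\Lambda_{AB}=NU_{AB}/J$. The ground state $\Psi_0$ is unique by the Perron–Frobenius theorem. We write $S=-{\rm Tr}\,\rho_A\ln\rho_A$ for the entropy of species $A$. Exchanging the wells of species $B$ reverses $\Lambda_{AB}$ and preserves $S$, so in the proofs $\Lambda_{AB}\ge0$.

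Each species is a spin $j=N/2$ of dimension $n=N+1$, with $A_z=(n^A_L-n^A_R)/2$ and $A_x=(a_L^\dagger a_R+{\rm h.c.})/2$, and likewise for $B$. Let $\mathbf T=\mathbf A+\mathbf B$, $\mathbf K=\mathbf A-\mathbf B$ and $K_\perp^2=K_x^2+K_y^2$. Up to a constant, $\hat H/2J$ equals
$$
H=h-vK_z^2,\qquad h=-T_x+uT_z^2,\qquad u=\frac{\Lambda_{AB}+\Lambda}{4N},\quad v=\frac{\Lambda_{AB}-\Lambda}{4N}.\tag1
$$
We assume $u>0$ and have $v\ge-u$. This covers the half-plane $\Lambda\ge0$ except the origin, where $S=0$.

The total spin takes each value $s=0,\dots,N$ once, and $\mathbf T^2+\mathbf K^2=N(N+2)$. We write $\tau=s+\frac12$, $x=\tau^2$ and $x_s=(s+\frac12)^2$, with hats for the corresponding operators. The only nonzero elements of $K_z$ are the standard ones,
$$
\langle s-1,M|K_z|s,M\rangle=\sqrt{\frac{(s^2-M^2)(n^2-s^2)}{4s^2-1}},\tag2
$$
and their transposes.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. All constants are independent of $N$, $u$ and $v$. Outside Sect. V we take $N$ larger than a fixed number, since Theorem 1 is trivial for bounded $N$. The relevant scales are
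$$
\lambda=1+Nu,\qquad t=\max\Big\{\frac1N,\min\Big(1,\frac Nu\Big)\Big\},\qquad w=\Big(\frac{N^2}t\Big)^{1/3},\qquad \sigma^2=1+\frac N{\sqrt\lambda}.\tag3
$$
Note that $N^{2/3}\le w\le N$. On the ridge, $w$ bounds the length of the state in Fock space and $\sigma$ bounds its thickness.

We will use a consequence of the variational principle: the ground-state mean of an operator does not increase when its coefficient in $H$ increases.

## III. Ground state properties

### A. A single junction

The operator $h$ conserves $s$. In each multiplet it describes a single junction, which has an exact phase representation [10]. For real $\tau\ge\frac12$, let $-y(\tau^2)$ be the lowest eigenvalue of
$$
L_\tau=-u\,\partial_\phi^2+\frac{\sin^2\phi}{4u}-\tau\cos\phi
$$
on the circle. Let $m(\tau)=\langle\cos\phi\rangle=2\tau y'(\tau^2)$ in its ground state, and put $y_s=y(x_s)$.

**Lemma 1.**

(a) The lowest eigenvalue of $h$ in multiplet $s$ is $-y_s$. Its positive unit eigenvector $f_s$ satisfies $sm\le\langle T_x\rangle\le\tau m$.

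(b) For real $s\ge0$, $\;0\le s-y_s\lesssim\min(us,\sqrt{us})$.

(c) For $\tau\ge\frac12$, $\;y'(x)\asymp(u+\tau)^{-1}$ and $-y''(x)\asymp(u+\tau)^{-3}$.

(d) If the coefficients of $f_r$ are placed in a multiplet $s\ge r$, the mean of $h$ is at most $-y_s+2y'(x_r)(s-r)^2$.

*Proof.* (a) Map $|s,M\rangle$ to $\binom{2s}{s+M}^{1/2}e^{iM\phi}$. Then $h$ becomes
$$-u\partial^2+\sin\phi\,\partial-s\cos\phi=\omega^{-1}L_\tau\omega,\qquad\omega=e^{\cos\phi/2u}.$$
So $\omega$ times the trigonometric polynomials of degree at most $s$ is an invariant subspace of $L_\tau$. It contains the positive function $\omega$, and therefore contains the ground state $\omega P$.

Differentiating with respect to the hopping strength gives $\langle T_x\rangle=\tau m-\langle\sin^2\phi\rangle/2u$. The equation $u(\omega^2P')'=\omega^2P(y_s-s\cos\phi)$, with $P'(0)=P'(\pi)=0$, shows that $P'\le0$ on $[0,\pi]$. Integration by parts then gives
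$$m=\langle\sin^2\phi\rangle/u-2\langle\sin\phi\,P'/P\rangle\ge\langle\sin^2\phi\rangle/u,$$
which proves (a).

(b) We have $L_\tau=L_{1/2}-s\cos\phi$, and $L_{1/2}\ge0$ has the zero mode $\omega$. Hence $y_s\le sm\le s$. The trial function $\omega e^{c\cos\phi}$ with $c=\sqrt{s/u}$ gives
$$s-y_s\le uc^2\langle\sin^2\phi\rangle+s\langle1-\cos\phi\rangle\lesssim s/(c+1/u).$$

(c) Write $L_\tau/u=\mathcal D=-\partial^2+\eta\sin^2\phi-g\cos\phi$, with $g=\tau/u$ and $\eta=1/4u^2\le g^2$. Put $G=m-g\,\partial_gm$ at fixed $\eta$. Then $y'=m/2\tau$ and $-y''=G/4\tau^3$, so we must show
$$m\asymp\min(1,g),\qquad G\asymp\min(1,g)^3.\tag4$$

We use the Lee–Yang theorem for plane rotors [11]. It states that the partition function with weight
$$\exp\Big[\sum_{i<k}\big(J^1_{ik}\cos\phi_i\cos\phi_k+J^2_{ik}\sin\phi_i\sin\phi_k\big)+\sum_ih_i\cos\phi_i\Big],\qquad J^1_{ik}\ge|J^2_{ik}|,$$
does not vanish when all ${\rm Re}\,h_i>0$.

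By Chernoff's product formula, $Z(g)=\langle1|e^{-\beta\mathcal D}|1\rangle$ is the limit as $\epsilon\to0$ of such partition functions. They belong to chains of $\beta/\epsilon$ bonds with normalized kernel
$$\propto\exp\Big[\frac{\cos(\phi-\phi')}{2\epsilon}+\epsilon\eta(\cos\phi\cos\phi'-1)+\frac{\epsilon g}2(\cos\phi+\cos\phi')\Big].$$
They are even in $g$ and bounded by $2\pi e^{\beta|g|}$. The theorems of Vitali, Hurwitz and Hadamard therefore give $Z(g)=Z(0)\prod_i(1+g^2/\xi_i)$ with $\xi_i>0$. Deriving inequalities from such products goes back to Newman [12].

The derivative of $\beta^{-1}\ln Z$ with respect to $g^2$ is $\beta^{-1}\sum_i(g^2+\xi_i)^{-1}$. These functions are locally bounded off the negative $g^2$ axis, so they converge with their derivatives as $\beta\to\infty$. It follows that

- $m/g$ and $G/g^3$ are nonnegative and nonincreasing in $g$;
- $gm$ and $gG$ are nondecreasing in $g$.

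Convexity of minus the lowest eigenvalue in $g$ gives $G\le m\le1$. Moreover $G>0$ for $g>0$ and $\eta\ge0$. Otherwise $G$ would vanish on an interval, and by analyticity $m$ would be proportional to $g$. This is impossible because $m\to1$ as $g\to\infty$.

For small $g$ we use analytic perturbation theory. At $\eta=0$ the lowest eigenvalue of $\mathcal D$ is $-g^2/2+7g^4/32+\cdots$. Since $\eta\le g^2$, this gives $m=g[1+O(g^2)]$ and $G=\frac74g^3[1+O(g^2)]$.

For $g$ in a compact subset of $(0,\infty)$, Eq. (4) follows from positivity and continuity on $0\le\eta\le g^2$.

For large $g$ and $\tau\ge2$, part (b) and $y_s\le sm$ give $m(g/2)\ge1-Cg^{-1/2}$, where $m$ is now viewed as a function of $g$. Also
$$\frac{2m(g/2)-m(g)}g=\int_{g/2}^g\frac{G(g')}{g'^2}\,dg'\le\frac{3G(g)}{2g},$$
so $G\gtrsim1$. The monotonicity properties extend Eq. (4) to $\frac12\le\tau\le2$.

(d) The off-diagonal elements of $T_x$ are $\frac12\sqrt{\tau^2-(M+1/2)^2}$. From multiplet $r$ to multiplet $s$ they grow at least by the factor $(s+\frac12)/(r+\frac12)$. By (a), the mean of $h$ is at most $-y_r-2r(s-r)y'(x_r)$. Concavity gives $y_s\le y_r+(s-r)(s+r+1)y'(x_r)$, and (d) follows. ∎

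### B. Spectral decomposition

Define
$$v_c=y'(x_N)=\frac{m(N+\frac12)}{2N+1},\qquad v_1=y'(\tfrac14).$$
For $v_c\le v\le v_1$, define $x_*=\tau_*^2$ by $y'(x_*)=v$. For $0\le v\le v_c$, put $x_*=x_N$. Eliminating $K_z^2$ through $\mathbf T^2+\mathbf K^2=N(N+2)$ gives the exact identity
$$
H-E_*=[h+y(\hat x)]+V(\hat x)+vK_\perp^2,\tag5
$$
where
$$V(x)=v(x-x_*)-y(x)+y(x_*),\qquad E_*=-y(x_*)-v(x_N-x_*+N).$$
By Lemma 1, all three terms on the right of Eq. (5) are nonnegative. An upper bound on the ground energy $E_0$ therefore controls each of them.

**Lemma 2.** Let $v_c\le v\le v_1$ and $(Nv)^3\le\lambda$, and put $k^2=w^2+x_N-x_*$. Then $E_0-E_*\lesssim vkt$.

*Proof.* We have $w\le k\le2N$ and $v\asymp(u+\tau_*)^{-1}$. The hypothesis thus implies
$$(u+\tau_*)^3\lambda\gtrsim N^3,\qquad\text{and so}\quad u\gtrsim\sqrt N\ \text{ if }\tau_*<u\text{ or }\tau_*=\tfrac12.\tag6$$

Let $\ell=\lfloor\sqrt{k/t}/10\rfloor$, and let $r$ be the integer in $[\ell,N-\ell]$ nearest to $\tau_*$. Then $r\gtrsim\tau_*$. Also $r\gtrsim\sqrt N$, because $k\gtrsim N$ when $\tau_*<N/2$. For $r\le s\le r+\ell$ we have $|s-\tau_*|\lesssim\ell$. Since $N\ell\lesssim\sqrt{kw^3}\le k^2$, we also have $n^2-s^2\lesssim k^2$.

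Take the trial state
$$\Psi=\sum_{s=r}^{r+\ell}c_se_s,\qquad c_s=\sqrt{2/\ell}\,\sin[\pi(s-r)/\ell],$$
with $c_s=0$ outside this range. The vector $e_s$ lies in multiplet $s$. It has the coefficients of $f_r$ if $u\le2N$, and it equals $f_s$ if $u>2N$.

*First two terms of Eq. (5).* For $u\le2N$, Lemma 1(d) bounds the first by $Cv\ell^2$. Convexity of $y$ as a function of $\tau$ gives $V\le v(\tau-\tau_*)^2\lesssim v\ell^2$. For $u>2N$, the first term vanishes and $V\lesssim N^2\ell^2/u^3\lesssim v\ell^2t^2$. In both cases their sum is $\lesssim vkt$.

*Matrix elements of $K_z$.* Put $q_s=\frac12\sqrt{n^2-s^2}$. By Eq. (2),
$$\langle e_s|K_z|e_{s-1}\rangle\ge q_s\sum_Me_s(M)e_{s-1}(M)\Big(1-\frac{M^2}{s^2}\Big)\ge(1-\delta)q_s .$$
We claim that one can take $\delta\lesssim1/N$ for $u\le2N$, and $\delta\lesssim u^{-2}$ for $u>2N$. In both cases $\delta k^2\lesssim kt$.

For $u\le2N$, use $u\langle T_z^2\rangle_{f_r}\le r-y_r$. It gives $\delta\lesssim\min\{r^{-1},(ur^3)^{-1/2}\}$. By Eq. (6), $r\gtrsim N$ if $\tau_*\ge u$ and $Nu\le1$, and $ur^3\gtrsim N^2$ in every other case.

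For $u>2N$, the gap of $h$ in each multiplet is at least $u-N\ge u/2$. Lemma 1(d) then gives $1-\sum_Mf_s(M)f_{s-1}(M)\lesssim u^{-2}$. Also $u\langle T_z^2\rangle_{f_s}\le\langle T_x\rangle_{f_s}\le\tau m\lesssim s^2/u$. This proves the claim.

*Third term.* Bessel's inequality gives
$$\|K_z\Psi\|^2\ge(1-\delta)^2\sum_s(q_sc_{s-1}+q_{s+1}c_{s+1})^2.$$
Use $(a+b)^2=2a^2+2b^2-(a-b)^2$, and note that $2q_s^2+2q_{s+1}^2\ge N(N+2)-s(s+1)$. This yields
$$\langle K_\perp^2\rangle_\Psi\le\sum_s(q_sc_{s-1}-q_{s+1}c_{s+1})^2+C\delta k^2.$$
Now $|c_{s-1}-c_{s+1}|\lesssim\ell^{-3/2}$, $c_{s+1}\lesssim(n-s)\ell^{-3/2}$ and $(n-s)(q_s-q_{s+1})\lesssim q_s\lesssim k$. The sum is therefore $\lesssim k^2/\ell^2\lesssim kt$. ∎

### C. Population imbalance and its dispersion

Under the hypotheses of Lemma 2, the ground state satisfies
$$\langle K_\perp^2\rangle\lesssim kt\lesssim N,\qquad\langle T_z^2\rangle\lesssim N/\sqrt\lambda,\qquad\langle A_y^2\rangle\lesssim N\sqrt\lambda,\tag7$$
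$$\Big\langle\frac{(\hat x-x_*)^2}{(u+\hat\tau+\tau_*)^2}\Big\rangle\lesssim kt,\qquad\Delta:=\langle(\hat x-x_*)^2\rangle^{1/2}\lesssim\sqrt{kw^3}.\tag8$$

The first bound in Eq. (7) is immediate from Eq. (5). Next, Lemma 1(b) gives
$$\langle\hat s-T_x+uT_z^2\rangle\lesssim vkt+\sqrt{Nu}\lesssim\sqrt\lambda.$$
Together with $T_y^2+T_z^2\le2N(\hat s-T_x)+N$ and $2A_y=T_y+K_y$, this proves the rest of Eq. (7).

For Eq. (8) we use $V(x)\gtrsim v(x-x_*)^2/(u+\tau+\tau_*)^2$. For $\tau\le2(u+\tau_*)$ this follows from Lemma 1(c). For larger $\tau$, convexity gives $V\gtrsim v(x-x_*)$, which suffices. The bound on $\Delta$ follows from $u+N\lesssim N/t$ when $u\le N^2$, and it is trivial when $u>N^2$.

At $v=v_c$ the hypotheses hold, since $Nv_c<\frac12$, and $k=w$. Using $K_z^2\le\mathbf K^2=N+x_N-\hat x$, we obtain
$$\langle K_z^2\rangle\lesssim w^2,\qquad\langle T_z^2\rangle\lesssim\sigma^2,\qquad\langle K_\perp^2\rangle\lesssim N^2/w^2\qquad(v=v_c).\tag9$$

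### D. Entropy

The next two lemmas convert these moments into entropy bounds. Define $\vartheta\in[0,\pi/2]$ by $\cos^2\vartheta=x/x_N$.

**Lemma 3.** Every state satisfies $e^S\lesssim XY/N$, where $Y^2=N+\langle A_y^2\rangle$ and $X$ is any of the following:

- $X_1=(N+\langle A_z^2\rangle)^{1/2}$;
- $X_2=N\langle|\hat\vartheta-\vartheta_*|\rangle+(N+\langle K_\perp^2+T_z^2\rangle)^{1/2}$, for any $\vartheta_*\in[0,\pi/2]$;
- $X_3=(N+\langle(A_x-\xi)^2+A_y^2\rangle)^{1/2}$, for any $0\le\xi\le j/2$.

*Proof.* Measure both spins with the coherent-state measurement, obtaining unit vectors $\mathbf a$ and $\mathbf b$. Its first two moments are the means of the operators
$$a_\mu\leftrightarrow\frac{A_\mu}{j+1},\qquad a_\mu a_\nu\leftrightarrow\frac{\{A_\mu,A_\nu\}+\delta_{\mu\nu}(j+1)}{2(j+1)(j+\frac32)}.\tag{10}$$
So quadratic moments of $\mathbf a,\mathbf b$ agree with those of $\mathbf A/(j+1),\mathbf B/(j+1)$ up to $O(1/N)$.

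Wehrl's inequality [13] bounds $S$ by $\ln(n/4\pi)$ plus the differential entropy of $\mathbf a$. Let $\theta$ be the absolute latitude of $\mathbf a$, and let $\varphi\in[0,\pi/2]$ be its azimuth measured from the $xz$ plane. On each octant the area element is $d\theta\,d\zeta$, with $\zeta=\varphi\cos\theta\le\frac\pi2|a_y|$. A real variable with mean absolute deviation $\mu$ has entropy at most $\ln(2e\mu)$. Hence, for any $\theta_*$,
$$e^S\lesssim N\;\mathbb E|\theta-\theta_*|\;\mathbb E|a_y|\lesssim Y\,\mathbb E|\theta-\theta_*|.$$
Taking $\theta_*=0$ gives $X_1$. For the other two choices we use
$$|\alpha-\alpha'|\sin\alpha'\le\pi|\cos\alpha-\cos\alpha'|,\qquad\alpha,\alpha'\in[0,\pi].\tag{11}$$
With $\cos\theta_*=\xi/(j+1)$ this gives $X_3$.

For $X_2$, let $\alpha$ be the angle between $\mathbf a$ and $\mathbf b$. By rotation invariance, its distribution is a mixture over $s$. In multiplet $s$, Eq. (10) shows that $\cos\alpha$ has mean $F=\mathbf A\cdot\mathbf B/(j+1)^2$ and variance
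$$\frac{(1-F)[(j+\frac54)F+j+\frac34]}{(j+\frac32)^2}\le\frac{1-F^2}{j+1}.$$
By Eq. (11), $\mathbb E|\alpha-\arccos F|\lesssim N^{-1/2}$. Moreover
$$\frac{1+F}2=\frac{s(s+1)+N+2}{(N+2)^2}=\cos^2\vartheta+O(1/N),$$
so $\arccos F=2\vartheta+O(N^{-1/2})$.

The mirror image $\bar{\mathbf a}$ of $\mathbf a$ in the equatorial plane makes the angle $2\theta$ with $\mathbf a$. Thus $|\alpha-2\theta|\lesssim|\mathbf b-\bar{\mathbf a}|$. Finally, $\mathbb E|\mathbf b-\bar{\mathbf a}|^2\lesssim(N+\langle K_\perp^2+T_z^2\rangle)/N^2$. Taking $\theta_*=\vartheta_*$ gives $X_2$. ∎

**Lemma 4.** A pure state obeying Eq. (9) has $S\ge\ln(w/\sigma)-C$.

*Proof.* Average a pure state $\psi$ over local unitaries, obtaining a state $\bar\rho$ whose $B$ marginal is maximally mixed. Concavity of the conditional entropy gives the hashing-type bound [14]
$$S(\psi)\ge\ln n-S(\bar\rho),\tag{12}$$
where $S(\bar\rho)$ is the entropy of the whole averaged state. We use two averages.

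First, $\mathbf T'=(K_x,K_y,T_z)$ is the total spin of $\mathbf A$ and a rotated copy of $\mathbf B$. Average over the rotations it generates. The Gibbs inequality and ${\rm Tr}\,e^{-b\mathbf T'^2}\lesssim1+1/b$ give
$$S(\psi)\ge\ln n-\ln(1+\langle\mathbf T'^2\rangle)-C.\tag{13}$$

Second, average over the group generated by $e^{2\pi iT_z/n}$ and the cyclic shift $\Sigma:|a,b\rangle\mapsto|a+1,b-1\rangle$, where $a,b$ are the eigenvalues of $A_z,B_z$. These commuting operators have a nondegenerate joint eigenbasis, labelled by two integers modulo $n$. An integer variable with second moment $\mu^2$ has entropy at most $\ln(1+\mu)+C$. Therefore
$$S(\psi)\ge\ln n-\ln(1+\|T_z\psi\|)-\ln(1+n\|(\Sigma-1)\psi\|)-C.\tag{14}$$

Put $\kappa=N/w$ and $L=\sqrt{Nw}/8$. Equation (3) gives $\sigma\lesssim\kappa^{3/2}$. Choose $\chi_0^2+\chi_1^2=1$, with slopes $\lesssim1/L$, such that $\chi_0=1$ for $|a|\le L/2$ and $\chi_0=0$ for $|a|\ge L$. Perform this measurement on each species of the given state $\psi$, which cannot increase the mean entanglement. The unnormalized outcomes $\psi_{ik}=\chi_i(A_z)\chi_k(B_z)\psi$ have weights $p_{ik}$ and satisfy
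$$\|K_{x,y}\psi_{ik}\|\lesssim\kappa+N/L\lesssim\kappa,\qquad\|T_z\psi_{ik}\|\lesssim\sigma,\qquad1-p_{00}\lesssim w^2/L^2\lesssim1/\kappa.$$

With $\gamma(a)^2=j(j+1)-a(a+1)$, any vector $\psi$ obeys
$$(K_+\psi)(a+1,b)=\gamma(a)\psi(a,b)-\gamma(b-1)\psi(a+1,b-1).$$
Also $\gamma(a)^2-\gamma(b-1)^2=(a+b)(b-a-1)$. Near the support of $\psi_{00}$ we have $\gamma\asymp N$, and hence
$$n\|(\Sigma-1)\psi_{00}\|\lesssim\|K_+\psi_{00}\|+\frac LN\|T_z\psi_{00}\|\lesssim\kappa+\frac\sigma{\sqrt\kappa}\lesssim\kappa.$$
Apply Eq. (14) to the normalized outcome $00$, and Eq. (13) to the other three. Summing with their weights gives
$$S\ge\ln\frac n{\sigma\kappa}-3(1-p_{00})\ln\kappa+\sum_{i,k}p_{ik}\ln p_{ik}-C\ge\ln\frac w\sigma-C'.\qquad∎$$

## IV. Repulsive intraspecies interaction

**Theorem 1.** There is a universal constant $C$ such that, for all $N\ge1$ and $\Lambda\ge0$,
$$\Big|\sup_{\Lambda_{AB}\in\mathbb R}S-\ln d(N,\Lambda)\Big|\le C,\qquad
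d(N,\Lambda)=\begin{cases}N^{1/6}(1+\Lambda)^{1/4},&\Lambda\le N^2,\\ \Lambda^{1/3},&N^2<\Lambda\le N^3,\\ N,&\Lambda>N^3.\end{cases}$$
Moreover, $S\ge\ln d-C$ at every solution of
$$|\Lambda_{AB}|-\Lambda=\frac{4N}{2N+1}\,m(N+\tfrac12),\tag{15}$$
where $m$ is evaluated at $u=(\Lambda+|\Lambda_{AB}|)/4N$. A solution exists for every $\Lambda\ge0$.

For $N\gg1$ and $\Lambda\ll N^2$, Eq. (15) reduces to the known line $|\Lambda_{AB}|=\Lambda+2$ [3,4]. For $\Lambda\gg N^2$ it becomes $\Lambda_{AB}^2-\Lambda^2\simeq8N^2$. The proof uses $w/\sigma\asymp d(N,Nu)$, which follows from Eq. (3).

### A. On the ridge

Equation (15) says $v=v_c(u)$, that is, $u-v_c(u)=\Lambda/2N$. The left side is continuous, negative for small $u$ and unbounded above, so a solution exists. Since $0<Nv_c<\frac12$, every solution has $\lambda\asymp1+\Lambda$. Equation (9) and Lemma 4 then give the lower bound.

### B. Away from the ridge

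We show that $e^S\lesssim w/\sigma$ for all $u>0$ and $v\ge-u$. We may assume $u\le N^2$, since otherwise $w/\sigma\asymp N$. If $\langle A_y^2\rangle\lesssim N\sqrt\lambda$, then $Y\lesssim N/\sigma$, and by Lemma 3 it is enough to prove $X\lesssim w$.

**Case $v\le0$.** At $v=0$ the ground state has $s=N$, so $\langle K_z^2\rangle\le\langle\mathbf K^2\rangle=N$. By monotonicity this bound persists for $v<0$. Exchanging the wells of $B$ interchanges $T_z$ and $K_z$, so also $\langle T_z^2\rangle\le N$. Thus $X_1\lesssim\sqrt N\le w$.

If $u\ge N$, the bound $Y\lesssim N/\sigma$ is trivial. If $u<N$, take a product trial state with amplitudes $\cos(\pi a/4\sigma)$ on $|a|\le2\sigma$ for each species. It gives
$$\langle N-T_x\rangle\le E_0+N\lesssim N/\sigma^2+\sigma^2/N+u\sigma^2\lesssim\sqrt\lambda.$$
Since $A_y^2\le N(j-A_x)+j$, we get $\langle A_y^2\rangle\lesssim N\sqrt\lambda$.

**Case $0<v\le v_c$.** Here $E_0\le-y_N$, so $E_0-E_*\le vN<\frac12$. Equation (5) gives $\langle K_\perp^2\rangle\le N$, and the other two bounds of Eq. (7) follow as before. Monotonicity and Eq. (9) give $\langle K_z^2\rangle\lesssim w^2$. Hence $X_1\lesssim w$.

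**Case $v_c\le v\le v_1$ and $(Nv)^3\le\lambda$.** We use $X_2$ with $\cos^2\vartheta_*=x_*/x_N$. By Eq. (7), its second term is $\lesssim\sqrt N$. There are three subcases.

(i) Suppose $\tau_*\ge N/2$. Then $|x-x_*|\gtrsim N^2|\vartheta-\vartheta_*|(\vartheta+\vartheta_*)$, and Eq. (8) gives
$$N\langle|\hat\vartheta-\vartheta_*|\rangle\lesssim\min\{\sqrt\Delta,\ \Delta/\sqrt{x_N-x_*}\}\lesssim w.$$
The first entry is used when $x_N-x_*\le w^2$, and the second otherwise.

(ii) Suppose $u\le\tau_*<N/2$, and let $D^2=\langle(\hat\tau-\tau_*)^2\rangle$. Equation (11) gives $X_2\lesssim D+\sqrt N$, and Eq. (8) gives $D^2\lesssim N$. So $X_2\lesssim w$.

(iii) Suppose $\tau_*<\min(u,N/2)$. Again $X_2\lesssim D+\sqrt N$, and now we use $Y\lesssim\tau_*+D+\sqrt N$. Since $D^2+D\tau_*\le2\Delta$,
$$e^S\lesssim\Delta/N+\sqrt N\lesssim\sqrt{w^3/N}.\tag{16}$$
For $u\ge N$ this is at most $w\asymp w/\sigma$. For $u<N$ it equals $\sqrt N$, while Eq. (6) gives $w/\sigma\gtrsim N^{13/24}$.

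**Case $v>v_1$ and $(Nv)^3\le\lambda$.** Lemma 2 applies at $v_1$, where $\tau_*=\frac12$. There $u\gtrsim\sqrt N$ and $\langle\mathbf T^2+K_\perp^2\rangle\lesssim\Delta+N\lesssim\sqrt{Nw^3}$. This mean equals $N(N+2)-\langle K_z^2\rangle$, so it does not increase with $v$. Using $X_3$ with $\xi=0$ gives $e^S\lesssim\sqrt{w^3/N}$, and we conclude as after Eq. (16).

**Case $(Nv)^3>\lambda$.** Put $\xi=1/4v\le j/2$. Up to a constant,
$$H=2v\big[(A_x-\xi)^2+A_y^2+(B_x-\xi)^2+B_y^2\big]+(u+v)T_z^2.$$
Take as trial state two coherent states with $\langle A_x\rangle=\langle B_x\rangle=\xi$, zero $y$ components and opposite $z$ components. It has $\langle T_z^2\rangle=\xi^2/j$, so in the ground state
$$\langle(A_x-\xi)^2+A_y^2\rangle\lesssim N+\frac{u+v}{Nv^3}\lesssim N.$$
Lemma 3 with $X_3$ gives $S\le C$.

### C. Maximum at fixed $\Lambda$

In the last case $S\le C$, and there is nothing more to prove. In every other case $Nu=Nv+\Lambda/2\le\lambda^{1/3}+\Lambda/2$. This forces $\lambda\lesssim1+\Lambda$, so $w/\sigma\lesssim d(N,\Lambda)$. Theorem 1 is proved. ∎

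The same argument gives $S\le\frac16\ln N+C$ for attractive $\Lambda<0$ whenever $|\Lambda_{AB}|>|\Lambda|$.

## V. The maximally entangled state

Theorem 1 shows that $S\ge\ln N-O(1)$ requires $\Lambda\gtrsim N^3$. Above this scale the additive constant can be removed. Let $|k_A,k_B\rangle$ have $k_A$ and $k_B$ atoms in the right well, and define
$$\Phi=\frac1{\sqrt{N+1}}\sum_{k=0}^N|k,N-k\rangle .$$
For $\Lambda_{AB}<0$, replace $|k,N-k\rangle$ by $|k,k\rangle$.

**Theorem 2.** Let $N\ge1$ and $U_{AB}^2=U^2+8J^2$, and put
$$\varepsilon=\frac{16N^4(N+2)^2}{3(\Lambda+|\Lambda_{AB}|)^2}.$$
Then $|\langle\Phi|\Psi_0\rangle|^2\ge1-\varepsilon$. If $\varepsilon<1$, then
$$S\ge\ln(N+1)-\varepsilon\ln\frac1\varepsilon-\ln\frac{1+\varepsilon}{(1-\varepsilon)^2}.$$

*Proof.* The hyperbola is $v=1/2u$. The zero mode $\omega$ gives $y(\frac14)=0$ and
$$y'(\tfrac14)=I_1(1/u)/I_0(1/u)\le1/2u,$$
where $I_0$ and $I_1$ are modified Bessel functions. Concavity of $y$ then gives $h+v\mathbf T^2\ge0$. Consequently
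$$H':=H+vN(N+2)=h+v\mathbf T^2+vK_\perp^2\ge vK_\perp^2.$$

The state $\Phi$ is the singlet of $\mathbf T'$. It satisfies $\langle\mathbf T^2\rangle_\Phi=2Q$, where $Q=\langle T_x^2\rangle_\Phi=N(N+2)/3$. The trial vector $\Phi+T_x\Phi/u$ has norm at least one, and its second component has $T_z=\pm1$. Since $\mathbf T^2+K_\perp^2\le N(N+2)$, its unnormalized $H'$ energy is at most
$$\frac Qu-\frac{2Q}u+\frac Qu+\frac v{u^2}N(N+2)Q=v\varepsilon.$$
Hence $\langle K_\perp^2\rangle\le\varepsilon$ in the ground state.

If $s'$ is the spin of $\mathbf T'$, then $K_\perp^2=\mathbf T'^2-T_z^2\ge\hat s'\ge1-|\Phi\rangle\langle\Phi|$. This proves the overlap bound. The entropy bound follows from Eq. (12), averaged over the rotations generated by $\mathbf T'$, and the Gibbs inequality with weights $\varepsilon^{s'}$. Their sum is at most $\sum_{s'\ge0}(2s'+1)\varepsilon^{s'}=(1+\varepsilon)/(1-\varepsilon)^2$. ∎

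## VI. Summary and Conclusions

We have determined the height of the entanglement ridge observed in Ref. [1], up to a universal additive constant, for every particle number and every intraspecies repulsion. If $\Lambda=N^\alpha$, the maximal entropy divided by $\ln N$ tends to $\frac16+\frac\alpha4$ for $0\le\alpha\le2$, to $\frac\alpha3$ for $2\le\alpha\le3$, and to $1$ for $\alpha\ge3$. When $\Lambda/N^3\to\infty$, the ground state on the hyperbola $U_{AB}^2=U^2+8J^2$ approaches a maximally entangled state of dimension $N+1$.

Two different mechanisms produce the growth. Below $\Lambda\sim N^2$, the repulsion makes the state thinner in Fock space, while its length stays of order $N^{2/3}$. Above this value the thickness is already of order one atom. The curvature $y''$ that confines the state then weakens relative to the kinetic term, and the state lengthens until it fills a diagonal of Fock space.

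We have not determined the additive constant in Theorem 1. Unequal species, a nonzero bias and the attractive wedge $\Lambda\le-|\Lambda_{AB}|$ are not covered.
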